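\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal{A}_k}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\iind}{\text{\rm i-ind}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[AR Subshifts Without Substitutions]{Arnoux-Rauzy Subshifts Without Substitutions: Recurrence, Powers, and Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Damanik and Zamboni for the highest power occurring in an Arnoux-Rauzy subshift. It starts from the definition of these subshifts and needs a single lemma on bispecial factors. The same lemma yields their characterization of linear recurrence and their count of palindromes.
\end{abstract}

\maketitle

\section{Introduction}

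The spectrum of a one-dimensional Schr\"odinger operator with a finitely valued potential can often be studied through the factors of the potential. Linear recurrence leads to spectrum of measure zero, while powers and palindromes serve to exclude eigenvalues. With these applications in mind, Damanik and Zamboni \cite{dz} proved three theorems on Arnoux-Rauzy subshifts \cite{ar}, which generalize Sturmian subshifts to larger alphabets. They determined which of them are linearly recurrent, which powers occur, and how many palindromes there are of each length.

The theorem on powers has much the longest proof of the three, and it is our main concern. It expresses the highest power through the runs in the so-called index sequence. The proof in \cite{dz} starts from the representation by substitutions due to Risley and Zamboni \cite{rz}. Its lower bound needs a prefix property of composed substitutions. Its upper bound needs an iterated desubstitution, in which the last letter may be undetermined, followed by a case analysis.

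Another route is available today. Dolce, Dvo\v{r}\'akov\'a, and Pelantov\'a \cite{ddp} expressed the critical exponent of a uniformly recurrent aperiodic sequence through bispecial factors and their shortest return words. Dvo\v{r}\'akov\'a and Pelantov\'a \cite{dp} computed the lengths of these words in the Arnoux-Rauzy case, using the substitutions and their matrices. This gives finer information, since fractional powers are included, but further length estimates are needed to get back to the runs. For results on special classes, see \cite{g,jp}.

The proof below uses no substitutions, no length formulas, and no structure theorem. It rests on three observations:
\begin{itemize}
\item Only one of the two terms in the formula matters, so the two kinds of runs in \cite{dz} need not be treated separately.
\item Along a run, each bispecial factor arises from the previous one by appending one and the same word. This produces a power.
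\item A power, once extended as far as possible, exhibits a chain of consecutive bispecial factors that are all followed by the same letter. This produces a run.
\end{itemize}

Several ingredients have a history. The recursion for bispecial factors in Lemma~\ref{key} is a form of the hat algorithm of \cite{rz} and of the palindromic closure construction of \cite{djp,jp}. The forced continuations in that lemma are the loops in the Rauzy graphs of \cite{ar}, or the return words of \cite{jv}. Passing from a maximal repetition to a special factor is also a known device; see \cite{cdl,ddp}. What we add is a brief derivation of the lemma from the definition, and the direct passage between runs and powers. No cited result is used in any proof.

Section~2 contains the definitions and the lemma. Linear recurrence, powers, and palindromes are treated in Sections~3, 4, and 5, each of which depends only on Section~2. The proof of the main theorem thus consists of Lemma~\ref{key} and Propositions~\ref{lower} and \ref{upper}. The spectral applications in \cite[Section~6]{dz} are unaffected, and we do not repeat them.

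\section{Bispecial Factors of Arnoux-Rauzy Sequences}

In this section we fix notation and describe how a bispecial factor continues once the next letter has been chosen.

Let $x$ be a one-sided or two-sided sequence over $\A = \{1,\ldots,k\}$, $k \ge 2$. Write $F$ for its set of factors, including the empty word $\varepsilon$, and $f(n)$ for the number of factors of length $n$. A factor $v$ is \emph{right-special} if $va \in F$ for at least two letters $a$, \emph{left-special} if $av \in F$ for at least two letters $a$, and \emph{bispecial} if it is both. We assume throughout that $x$ is an \emph{Arnoux-Rauzy} (AR) sequence:
\begin{itemize}
\item every factor occurs in all sufficiently long factors,
\item $f(n) = (k-1)n+1$,
\item there is exactly one right-special and one left-special factor of each length.
\end{itemize}
The AR subshift $X$ consists of the sequences with the same factors as $x$. Three facts are immediate.

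\begin{itemize}
\item[(F1)] Every factor extends to both sides, and $f(n+1)-f(n) = k-1$. Hence a right-special factor can be followed by any letter, and a left-special factor can be preceded by any letter.
\item[(F2)] A suffix of a right-special factor is right-special. By uniqueness, the shorter of two right-special factors is a suffix of the longer. The same holds for left-special factors and prefixes.
\item[(F3)] No word $u \ne \varepsilon$ has all its powers in $F$. Otherwise every factor would occur in a power of $u$, and $f$ would be bounded by $|u|$.
\end{itemize}

List the bispecial factors by increasing length as $\varepsilon = w_1, w_2, \ldots$. (Lemma~\ref{key} shows in passing that the list does not end.) By (F2), there is a unique letter $i_n$ for which $i_n w_n$ is right-special. The sequence $(i_n)$ is the \emph{index sequence} of $X$.

We say that $v$ \emph{forces} $vy$ if $vy \in F$ and no prefix $z$ of $vy$ with $|v| \le |z| < |vy|$ is right-special. Every occurrence of $v$ in $x$ is then followed by $y$. This gives two more facts.

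\begin{itemize}
\item[(F4)] If $v$ forces $vy$ and $zv \in F$, then $zv$ forces $zvy$, by (F2). In particular, if $v$ is left-special, so is $vy$.
\item[(F5)] If $v$ forces $v'$, then $v$ occurs in $v'$ only as a prefix. Otherwise $v$ would force a word $vy$, $y \ne \varepsilon$, that ends in $v$. Then (F4) would give $vy^j \in F$ for all $j$, against (F3).
\end{itemize}

Given $n \in \N$ and $a \in \A$, define words $s = s(n,a)$ and $t = t(n,a)$ as follows. If $a$ occurs among $i_1,\ldots,i_{n-1}$, take the largest $m<n$ with $i_m = a$ and put
\begin{equation}\label{deft}
s = a w_m, \qquad w_n = w_m t .
\end{equation}
If it does not, put $s = \varepsilon$ and $t = a w_n$. In both cases $st = a w_n$ and $1 \le |t| \le |w_n|+1$.

\begin{lemma}\label{key}
Let $n \in \N$ and $a \in \A$, and let $s = s(n,a)$, $t = t(n,a)$.
\begin{itemize}
\item[{\rm (i)}] $sa$ forces $a w_n$.
\item[{\rm (ii)}] $w_n a$ forces $w_n t$, and $w_n t$ ends in $a w_n$.
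\item[{\rm (iii)}] If $a = i_n$, then $w_n a$ is left-special and $w_{n+1} = w_n t$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. The word $t$ begins with $a$. This is clear if $s = \varepsilon$; otherwise $w_m a$ is left-special by (iii) for $m$, and so it is a prefix of $w_n$.

(i) By (F1), $a w_n \in F$. If a prefix $ay$ of $a w_n$ is right-special, then $y$ is bispecial, say $y = w_j$, and $a = i_j$. Hence $s$ is the longest right-special proper prefix of $a w_n$, which is the claim.

(ii) Since $s$ is right-special and $|s| \le |w_n|$, it is a suffix of $w_n$. So the factor $w_n a$ ends in $sa$, which forces $st = a w_n$. Now apply (F4).

(iii) Take for $a$ the letter that makes $w_n a$ left-special. Then $a w_n a \in F$, and this word forces $a w_n t$ by (ii) and (F4). If $a w_n$ were not right-special, it would itself force $a w_n t$, which ends in a second copy of $a w_n$. This contradicts (F5), so $a = i_n$.

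By (F4), $w_n t$ is left-special. No bispecial factor has length strictly between $|w_n|$ and $|w_n t|$, since it would be a right-special prefix of $w_n t$, which (ii) forbids. Let $z$ be the right-special factor of length $|w_n t|$. Both $z$ and $w_n t$ end in $a w_n$. If they were different, their longest common suffix would be bispecial and would have one of the excluded lengths. Thus $w_n t = z$ is the next bispecial factor.
\end{proof}

\section{Linear Recurrence of Arnoux-Rauzy Sequences}

In this section we prove \cite[Theorem~3.1]{dz}. For $K \in \N$, the subshift $X$ is \emph{$K$-linearly recurrent} if each nonempty $v \in F$ occurs in every factor of length $K|v|$. It is \emph{linearly recurrent} if this holds for some $K$.

\begin{theorem}\label{lrthm}
An AR subshift is linearly recurrent if and only if there is $g \in \N$ such that any $g$ consecutive terms of its index sequence include every letter.
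\end{theorem}

\noindent\textit{Remark.} The statement goes back to \cite{rz}. The proof in \cite{dz} uses an identity for the periods of $w_n$ and a criterion of Durand for $S$-adic sequences; neither is needed here. The first step below is the usual argument that linear recurrence bounds powers \cite{dhs}. The recurrence function itself is computed in \cite{cc,jv}.

\begin{proof}
Suppose $X$ is $K$-linearly recurrent, with $K \ge 2$. As $w_n$ is a prefix and a suffix of $w_{n+1}$, the latter has period $d = |w_{n+1}|-|w_n|$. It therefore contains at most $d < f(d)$ different words of length $d$, so that $|w_{n+1}| < Kd$. In other words,
$$
|w_{n+1}| > \lambda |w_n|, \qquad \lambda = \frac{K}{K-1} > 1.
$$
Let a letter $a$ be missing from $i_j,\ldots,i_{n-1}$, where $2 \le j < n$, and put $s = s(n,a)$. Then $|sa| \le |w_j|+1 \le 2|w_j|$. By Lemma~\ref{key}(i) and (F5), $sa$ does not occur in $w_n$. Hence
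$$
\lambda^{n-j}|w_j| < |w_n| < 2K|w_j|,
$$
which bounds $n-j$ in terms of $K$.

Conversely, let $g$ be as in the theorem and let $v \in F$ be nonempty. Take the least $j$ with $|w_j| \ge |v|$ and put $n = j+g$. Lemma~\ref{key}(iii) gives $|w_{h+1}|+1 \le 2(|w_h|+1)$ for all $h$, and $|w_{j-1}|+1 \le |v|$. Thus
$$
|w_n|+1 \le 2^{g+1}|v| .
$$
By Lemma~\ref{key}(ii), the part of $x$ following an occurrence of $w_h$ splits into blocks of the form $t(h,a)$, each immediately preceded by $w_h$. Every factor occurs in this part. Taking $h = n$, we see that $w_n$ occurs in every factor of length $2(|w_n|+1)$. Taking $h = j$ and looking at the block in which an occurrence of $v$ ends, we see that $v$ occurs in $w_j t(j,a)$ for some letter $a$.

Choose $l$ with $j \le l < n$ and $i_l = a$. Then $w_n$ begins with $w_l a$, which ends in $w_j a$. This occurrence of $w_j a$ forces $w_j t(j,a)$, and the forced word cannot run past the end of $w_n$, because all suffixes of $w_n$ are right-special. So $v$ occurs in $w_n$, and $X$ is $2^{g+2}$-linearly recurrent.
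\end{proof}

\section{Powers and Runs in Arnoux-Rauzy Sequences}

In this section we prove the main result, \cite[Theorem~4.1]{dz}. As in that paper, an \emph{$r$-run} is a pair $(a,l)$ with $i_l = \cdots = i_{l+r-1} = a$; it need not be maximal. The run is \emph{closed} if $a$ occurs among $i_1,\ldots,i_{l-1}$, and \emph{open} otherwise. The \emph{index} of $X$ is
$$
\ind(X) = \sup\{p \in \N : u^p \in F \text{ for some } u \ne \varepsilon\}.
$$

\begin{theorem}\label{powerthm}
For every AR subshift $X$,
$$
\ind(X) = \max\{N_1,N_2\} = N_2,
$$
where
\begin{align*}
N_1 &= 1+\sup\{r \in \N : \text{there is an open $r$-run}\},\\
N_2 &= 2+\sup\{r \in \N : \text{there is a closed $r$-run}\}.
\end{align*}
In particular, the index is finite exactly when the lengths of the runs are bounded.
\end{theorem}

We first turn runs into powers.

\begin{prop}\label{lower}
If $(a,l)$ is a closed $r$-run and $t = t(l,a)$, then $t^{r+2} \in F$.
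\end{prop}

\begin{proof}
Since the run is closed, $w_l = w_m t$ for some $m<l$. Lemma~\ref{key}(iii) gives $w_{l+1} = w_l t$, and by \eqref{deft} this says that $t(l+1,a) = t$. Repeating this along the run, we obtain $w_{l+r} = w_m t^{r+1}$ and $t(l+r,a) = t$. By Lemma~\ref{key}(ii), $w_{l+r}t = w_m t^{r+2}$ belongs to $F$.
\end{proof}

We now turn powers into runs. A nonempty word is \emph{primitive} if it is not a power of a shorter word.

\begin{prop}\label{upper}
If $u$ is primitive, $p \ge 3$, and $u^p \in F$, then there is a closed $(p-2)$-run $(a,l)$ with $|w_l| \ge |u|$.
\end{prop}

\begin{proof}
The two-sided sequence $U = \cdots uuu \cdots$ has least period $q = |u|$. By (F3), there is a longest factor $v$ of $U$ that lies in $F$, and $|v| \ge pq$. Deleting the first $q$ or the last $q$ letters of $v$ leaves the same word $w$. Let $a$ be the letter that follows an occurrence of $v$ in $U$. Then $wa$ is a prefix of $v$, so $wa \in F$. By maximality $va \notin F$, so $vb \in F$ for some $b \ne a$, and hence $wb \in F$. Thus $w$ is right-special, and by symmetry it is left-special.

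For $0 \le j \le p-1$, let $y_j$ be the prefix of $w$ of length $|w|-jq$. By periodicity, $y_j$ is also a suffix of $w$, so it is bispecial. For $j \ge 1$, periodicity also shows that $y_j a$ is a prefix of $w$, and hence left-special. By Lemma~\ref{key}(iii),
\begin{equation}\label{same}
y_j = w_h,\ j \ge 1 \quad \Longrightarrow \quad i_h = a .
\end{equation}

Let $y$ be any bispecial factor with $q \le |y| \le |w|$. It is a prefix and a suffix of $w$, so a block of $q$ letters of $U$ is repeated at distance $|w|-|y|$. Then $U$ is invariant under the shift by this distance, which is therefore a multiple of $q$. Since $|y_{p-2}| \ge q$, it follows that $y_{p-2},\ldots,y_0$ are consecutive bispecial factors, say $w_l,\ldots,w_{l+p-2}$. By \eqref{same}, $(a,l)$ is a $(p-2)$-run. It is closed because \eqref{same} also applies to the shorter word $y_{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powerthm}]
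Some letter occurs twice in $(i_n)$, so $N_2 \ge 3$. If $(a,l)$ is an open $r$-run with $r \ge 2$, then $(a,l+1)$ is a closed $(r-1)$-run. Hence $N_1 \le N_2$. Proposition~\ref{lower} gives $\ind(X) \ge N_2$. Every nonempty word is a power of a primitive word, so Proposition~\ref{upper} gives $\ind(X) \le N_2$.
\end{proof}

The spectral applications in \cite{dz} use a version for long words. Let $\iind(X)$ be the supremum of those $p \in \N$ for which $u^p \in F$ for arbitrarily long words $u$.

\begin{coro}
With $e_n = \sup\{r \in \N : i_n = \cdots = i_{n+r-1}\}$, we have
$$
\iind(X) = 2+\limsup_{n \to \infty} e_n .
$$
\end{coro}

\begin{proof}
By (F3), factors with bounded periods have bounded lengths. All runs $(a,l)$ with $l$ large are closed, and $|t(l,i_l)| \to \infty$ because this number is a period of $w_{l+1}$. So Proposition~\ref{lower} gives the inequality $\ge$. Conversely, suppose $u_n^p \in F$ with $p \ge 3$ and $|u_n| \to \infty$. The lengths of the primitive roots of the $u_n$ also tend to infinity, so Proposition~\ref{upper} gives $(p-2)$-runs that start arbitrarily late.
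\end{proof}

\section{Counting Palindromes in Arnoux-Rauzy Sequences}

For completeness, we derive \cite[Theorem~5.1]{dz} as well. The counting argument is that of Damanik and Zamboni. The only difference is that the reversal symmetry of $F$, which they quote, comes out of Lemma~\ref{key}. Write $v^R$ for the reversal of $v$, and $P(n)$ for the number of palindromes of length $n$ in $F$.

\begin{theorem}
For an AR subshift over $\A$, we have $P(n) = k$ for odd $n$ and $P(n) = 1$ for even $n$.
\end{theorem}

\begin{proof}
We first show by induction that each $w_n$ is a palindrome. Let $t = t(n,i_n)$, so that $w_{n+1} = w_n t$. If $t = i_n w_n$, then $w_{n+1}$ is visibly a palindrome. Otherwise $w_n = w_m t = t^R w_m$, and
$$
w_{n+1}^R = t^R w_n = t^R w_m t = w_n t = w_{n+1}.
$$
Every factor occurs in some $w_n$, so $F$ is closed under reversal.

Let $y \in F$ be a palindrome. We claim that $byb \in F$ for exactly one letter $b$. If $y$ is not right-special, it has a unique right extension $yb$. Then $by \in F$ by reversal, and this word can only be followed by $b$. If $y$ is right-special, it is bispecial by reversal, say $y = w_n$. Lemma~\ref{key}(iii) gives $b y i_n \in F$ for every $b$, and $by$ has no other right extension when $b \ne i_n$. So $byb \in F$ exactly for $b = i_n$. Thus $P(n+2) = P(n)$ for all $n \ge 0$, while $P(0) = 1$ and $P(1) = k$.
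\end{proof}

\end{document}
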